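\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newcommand{\mean}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\gammadist}{\textsf{Gamma}}
\newcommand{\pois}{\textsf{Pois}}
\newcommand{\clock}{\textsf{GCLOCK}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\IP}{\textsf{IP}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A randomized clock for expected running time, and zero knowledge
against expected polynomial-time verifiers from standard assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose a cheating verifier runs in expected polynomial time when it talks to
the honest prover, with no promise about what it does otherwise. Can it be
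simulated in expected polynomial time? This question goes back to Feige (1990).
Positive answers for \NP{} have needed superpolynomial hardness (Katz and
Lindell), a smaller class of verifiers (Goldreich), or a larger class of
simulators (Kloo\ss). This paper shows that none of these is needed. One-way
functions give such proofs for all of \IP, and collision-resistant hashing gives
five-message proofs for \NP. With no assumption, an \NP{} language that has an
ordinary zero-knowledge proof has one of this stronger kind. The tool is a clock
that enforces a bound $\mu$ on \emph{expected} running time. Applied to any
algorithm, even one that may never halt, the clock executes at most
$(5/2)(k+3)\mu$ steps on average. If the mean running time truncated at $t$ is at
most $\mu$, the clock interrupts with probability at most $2^{-k}+\mu/t$, and it
does not need to know $t$. Its cost is optimal among black-box clocks up to a
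constant factor.
\end{abstract}

\section{Introduction}

Suppose a prover $P$, holding a witness $w$, proves a statement $x$ of length $n$
to a cheating verifier $V^*$ with auxiliary input $z$. The proof is zero knowledge
if an efficient simulator, given only $x$ and $z$, can imitate the output of
$V^*$. This paper treats the case where ``efficient'' means expected polynomial
time (EPT) for both the verifier and the simulator.

Usually $V^*$ is held to strict polynomial time while the simulator is allowed
EPT. The simulator's allowance is hard to withdraw: constant-round black-box zero
knowledge outside \textsf{BPP} is impossible without it~\cite{BL}. The result is a
mismatch. The simulator is supposed to show that the verifier could have managed
alone, yet it is a kind of machine that the verifier is not allowed to be.
Feige~\cite{Feige} considered the natural repair, which is the following.

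Call $(x,w,z)$ an \emph{instance} if $w$ is a witness for $x$ and $z$ is any
string. (For languages outside \NP, $x$ is in the language, $w$ is empty and $P$
is unbounded.) For random strings indexed by instances, write $X\approx Y$ if for
every polynomial $s$, the best advantage of a circuit of size $s(n)$ in telling
$X$ from $Y$, over all instances with $|x|=n$, is negligible in $n$. A circuit
reads only a prefix of a long string. All hardness assumptions are the usual ones,
against circuits of polynomial size.

\begin{definition}
A verifier $V^*$ is \emph{EPT with respect to $P$} if there is a polynomial $\mu$
such that, on every instance, $V^*(x,z)$ takes at most $\mu(n)$ steps on average
when interacting with $P(x,w)$. A proof system is \emph{zero knowledge for EPT
verifiers} if for every such $V^*$ there is an algorithm $S(x,z)$, with expected
running time polynomial in $n$, such that
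\[
S(x,z)\approx \text{the output of $V^*(x,z)$ after interacting with $P(x,w)$}.
\]
\end{definition}

The classical simulators~\cite{GMW,GK} do not meet this definition. They send fake
commitments. A verifier can guess the openings, and loop forever whenever a
correct guess exposes a fake. Such a verifier is fast with the honest prover, but
it gives the simulator an infinite mean running time.

The first remedy to try is to stop the simulator after $\alpha(n)$ steps. A
polynomial $\alpha$ fails, since an EPT verifier may really exceed it with inverse
polynomial probability. A superpolynomial $\alpha$ adds $\nu(n)\alpha(n)$ to the
mean, where $\nu(n)$ is the chance that a fake is exposed, and polynomial hardness
gives no control over this product. A slowly growing $\alpha$ that works does
exist, by diagonalization as in~\cite{Bellare}, so nonuniform advice would remove
the difficulty. But the simulator is an algorithm whose only inputs are $x$ and
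$z$, and the assumption offers no way to compute such an $\alpha$.

Three ways around this obstacle are known. Katz and Lindell~\cite{KL} assume
hardness against a specified superpolynomial running time, which supplies the
cutoff. Goldreich~\cite{Goldreich} admits only adversaries that remain EPT when
they are rewound, which excludes the verifier just described.
Kloo\ss~\cite{Klooss}, working in a uniform-complexity setting, enlarges the class
of efficient algorithms to those whose running time is computationally
indistinguishable from EPT (CEPT). The true mean running time of a CEPT simulator
can be infinite. Each approach changes either the assumption or the definition.

The approach here changes neither. The simulator is run under a randomized clock,
called the Gamma clock (\clock), that learns when to stop by experimenting with
independent copies. For a randomized algorithm $A$ on a fixed input, let
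$T\in\{1,2,\ldots\}\cup\{\infty\}$ be its number of steps, and let
\[
m(t)=\mean[\min\{T,t\}]=\int_0^t\prob(T>u)\,du,\qquad 0\le t\le\infty,
\]
be its \emph{truncated mean}.

\begin{theorem}
\label{THM:clock}
Let $A$ be any randomized algorithm, $k\ge1$ an integer and $\mu>0$. The \clock{}
algorithm of Section~\ref{SEC:algorithm} starts one main copy of $A$, and either
returns the output of that copy or interrupts it.
\begin{enumerate}
\item The expected number of steps of $A$ executed, over all copies, is at most
$(5/2)(k+3)\mu$.
\item For every $t\in(0,\infty]$ with $m(t)\le\mu$, the probability of an
interruption is at most $2^{-k}+\mu/t$.
\end{enumerate}
\end{theorem}

The first guarantee has no hypothesis, and the second holds for all $t$ at once.
Polynomial hardness controls $m(t)$ for each polynomial $t$, and this turns out to
be enough.

\begin{theorem}
\label{THM:zk}
The following languages have proof systems with negligible error that are zero
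knowledge for EPT verifiers.
\begin{enumerate}
\item Every language in \IP, if one-way functions exist.
\item Every language in \NP, with five messages, if collision-resistant hash
functions exist.
\item Every language in \NP{} that has a computational zero-knowledge proof in the
usual sense.
\end{enumerate}
For languages in \NP{} the prover runs in polynomial time given a witness.
\end{theorem}

The protocols are the classical ones. What is new is the simulator. The table
compares the result with earlier work.

\begin{center}
\begin{tabular}{llll}
\toprule
 & Verifiers & Simulator & Hardness \\
\midrule
Katz and Lindell~\cite{KL} & EPT with respect to $P$ & EPT & superpolynomial \\
Goldreich~\cite{Goldreich} & EPT even when rewound & EPT & polynomial \\
Kloo\ss~\cite{Klooss} & CEPT with respect to $P$ & CEPT & polynomial \\
Theorem~\ref{THM:zk} & EPT with respect to $P$ & EPT & polynomial \\
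\bottomrule
\end{tabular}
\end{center}

Taking $k=\lceil\log_2\delta^{-1}\rceil$ and $t=\infty$ in
Theorem~\ref{THM:clock}, error $\delta$ costs a factor of order $\ln\delta^{-1}$.
This cannot be avoided. A \emph{black-box clock} is a randomized procedure that
starts copies of $A$, advances them one step at a time, and sees only whether a
copy has halted and what it output.

\begin{theorem}
\label{THM:lower}
Let $\mu>1$ and $\delta\in(0,1/2)$. Suppose that for every $A$ with
$\mean[T]\le\mu$, the output of a black-box clock is within total variation
distance $\delta$ of the output of $A$. Then on an algorithm that never halts, the
clock executes at least $(\mu-1)\ln(1/(2\delta))$ steps on average.
\end{theorem}

The upper and lower bounds differ by a factor that tends to
$5/(2\ln2)<3.61$ as $\mu\to\infty$ and $\delta\to0$.

\section{The \clock{} Algorithm}
\label{SEC:algorithm}

A long run is affordable on average as long as it is rare. So from time to time
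the clock pauses the main copy and tests whether a fresh copy would have lasted as
long. After $k$ positive tests it gives up and returns $\bot$. Write
$\pois(\lambda)$ for the Poisson distribution with mean $\lambda$.

\begin{center}
\begin{tabular}{rl}
\toprule
\multicolumn{2}{l}{\clock{} \quad {\em Input:} $A$, $k$, $\mu$} \\
\midrule
1) & $\lambda\leftarrow k/(5\mu)$, $h\leftarrow0$, $j\leftarrow0$.
     Set up the main copy of $A$. \\
2) & Repeat \\
3) & \hspace*{1em} Draw $N\sim\pois(\lambda)$, and do lines 4 and 5 $N$ times \\
4) & \hspace*{2em} Run a fresh copy of $A$ for at most $j$ steps \\
5) & \hspace*{2em} If it has not halted, $h\leftarrow h+1$.
     If $h=k$, return $\bot$. \\
6) & \hspace*{1em} Run one step of the main copy, $j\leftarrow j+1$ \\
7) & Until the main copy has halted \\
8) & Return the output of the main copy \\
\bottomrule
\end{tabular}
\end{center}

Independent trial runs were used by Goldreich and Kahan~\cite{GK} to estimate one
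success probability and so limit a rewinding loop. Capped runs are also used to
estimate truncated means in algorithm configuration~\cite{WGS}. The analysis below
uses a technique of Huber~\cite{Huber}: when a Poisson process is thinned by a coin
of unknown bias, the $k$th surviving point has, after rescaling, a Gamma law that
is free of the bias. Here the bias changes with time, and the rescaling is the
function $m$.

Let $u_1<u_2<\cdots$ be a Poisson process of rate $\lambda$ on $[0,\infty)$. Let
$T$ be the running time of the main copy, and $T_1,T_2,\ldots$ those of the test
copies, all independent. Take the tests in pass $j$ of the loop to be those with
$u_i\in[j,j+1)$, in order. Running times are integers or infinite, so test $i$ is
positive exactly when $T_i>u_i$. Let $\tau$ be the $k$th point $u_i$ with
$T_i>u_i$, and $\tau=\infty$ if there is none. Note that $\tau$ is independent of
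$T$. Finally, let $G\sim\gammadist(k,1)$ be the sum of $k$ independent exponentials
of mean 1.

\begin{lemma}
\label{LEM:gamma}
\clock{} interrupts if and only if $\tau<T$. For $0\le t<\infty$,
\[
\prob(\tau\le t)=\prob(G\le\lambda m(t)).
\]
\end{lemma}

\begin{proof}
The $k$th positive test belongs to pass $\lfloor\tau\rfloor$. This pass is reached
exactly when $T>\lfloor\tau\rfloor$, that is, when $T>\tau$.

By the marking theorem~\cite{LP}, the points with $T_i>u_i$ form a Poisson process
with intensity $\lambda\prob(T>u)$. Their number in $[0,t]$ is therefore
$\pois(\lambda m(t))$. A $\pois(s)$ variable is at least $k$ with probability
$\prob(G\le s)$.
\end{proof}

The same change of scale removes the unknown distribution of $T$ from the cost.

\begin{lemma}
\label{LEM:cost}
For every $A$, on average the main copy takes at most $k/\lambda$ steps, at most
$k$ tests are made, and the test copies take at most $k(k+1)/(2\lambda)$ steps in
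total.
\end{lemma}

\begin{proof}
Substitute $s=\lambda m(u)$, so that $ds=\lambda\prob(T>u)\,du$ and, by
Lemma~\ref{LEM:gamma}, $\prob(\tau>u)=\prob(G>s)$.

The main copy takes at most $\min\{T,\tau\}$ steps, and
\[
\mean[\min\{T,\tau\}]=\int_0^\infty\prob(T>u)\prob(\tau>u)\,du
\le\frac1\lambda\int_0^\infty\prob(G>s)\,ds=\frac k\lambda.
\]
The test at a point $u$ is made exactly when $T>u$ and fewer than $k$ earlier tests
were positive. This event does not involve the copy being tested, whose mean cost
is $m(\lfloor u\rfloor)\le m(u)$. By the Mecke formula~\cite{LP}, the expected
number of tests is $\lambda\,\mean[\min\{T,\tau\}]\le k$, and their expected total
cost is at most
\[
\int_0^\infty\lambda\,\prob(T>u)\prob(\tau>u)\,m(u)\,du
\le\frac1\lambda\int_0^\infty s\,\prob(G>s)\,ds
=\frac{\mean[G^2]}{2\lambda}=\frac{k(k+1)}{2\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:clock}]
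By Lemma~\ref{LEM:cost}, the expected number of steps is at most
$k(k+3)/(2\lambda)=(5/2)(k+3)\mu$.

Suppose $t<\infty$ and $m(t)\le\mu$. If $\tau<T$ then $\tau\le t$ or $T>t$. The
second event has probability at most $m(t)/t\le\mu/t$. For the first,
Lemma~\ref{LEM:gamma} and Markov's inequality give
\[
\prob(\tau\le t)\le\prob(G\le k/5)\le e^{4k/5}\,\mean[e^{-4G}]
=(e^{4/5}/5)^k<2^{-k}.
\]
The case $t=\infty$ follows by taking a limit.
\end{proof}

It remains to account for the clock's own work. In every use below, $\lambda$ is
rational and at most $1/5$. To draw $N$, draw $J$ with
$\prob(J=i)=(1-\lambda)\lambda^i$, accept it with probability $1/J!$, and repeat
until acceptance. A trial is accepted with probability
$(1-\lambda)e^\lambda\ge4/5$. So an exact draw from fair bits takes expected time
polynomial in the length of $\lambda$. Give the main copy and the test copy
separate tapes and input heads, and keep $j$ in unary. Then timing and erasing a
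test copy that took $i$ steps costs $O(1+i)$, however large $j$ is.

Nothing above depends on what a step is. From now on a step may be a block of
machine operations, provided that the first $i$ steps of any run can be carried out
in time $(1+i)\,\mathrm{poly}(n)$. If $k$ and $\mu$ are polynomials in $n$, then
Lemma~\ref{LEM:cost} shows that \clock{} runs in expected polynomial time on every
input.

\section{Simulating EPT verifiers}
\label{SEC:zk}

Polynomials here have nonnegative integer coefficients and are positive. For an
algorithm or experiment $A$, write $T_A$ for its number of steps and $Y_A$ for its
output, with $Y_A=\bot$ if it does not halt.

\begin{lemma}
\label{LEM:convert}
Let $A(x,z)$ be an algorithm and $\mu$ a polynomial. Suppose that for every
polynomial $t$,
\begin{equation}
\label{EQ:tame}
\mean[\min\{T_A,t(n)\}]\le\mu(n)\quad\text{on all instances with $n$ sufficiently
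large.}
\end{equation}
Then $\clock(A,n,\mu(n)+n)$ runs in expected polynomial time on all inputs. On
instances, its output is within negligible total variation distance of $Y_A$.
\end{lemma}

\begin{proof}
The running time was bounded in Section~\ref{SEC:algorithm}. Given a constant $c$,
apply Theorem~\ref{THM:clock} with $t(n)=n^c(\mu(n)+n)$. For all large $n$ the clock
interrupts with probability at most $2^{-n}+n^{-c}$. Since $c$ is arbitrary and the
clock does not depend on it, this probability is negligible.
\end{proof}

To check~\eqref{EQ:tame}, compare the simulator with a rewinding experiment that
holds the witness. This is the method by which Kloo\ss~\cite{Klooss} shows that
simulators are CEPT. The next three lemmas follow it, and then finish with the
clock. Write $[A]_t$ for the pair $(T_A,Y_A)$ if $T_A\le t(n)$, and for
$(t(n),\bot)$ otherwise.

\begin{lemma}
\label{LEM:twin}
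Let $A(x,z)$ be an algorithm and $B(x,w,z)$ an experiment with
$\mean[T_B]\le\mu(n)$ for a polynomial $\mu$. If $[A]_t\approx[B]_t$ for every
polynomial $t$, then there is an EPT algorithm $S(x,z)$ with $S(x,z)\approx Y_B$.
\end{lemma}

\begin{proof}
Fix a polynomial $t=t(n)$. For $j<t$, a small circuit decides from $[A]_t$ whether
$T_A>j$. So there is a negligible $\nu$ with
\[
\mean[\min\{T_A,t\}]=\sum_{j=0}^{t-1}\prob(T_A>j)
\le\sum_{j=0}^{t-1}\bigl(\prob(T_B>j)+\nu(n)\bigr)\le\mu(n)+t\nu(n).
\]
Hence~\eqref{EQ:tame} holds with $\mu+1$ in place of $\mu$. Let $S$ be the
algorithm given by Lemma~\ref{LEM:convert}.

For large $n$, $\prob(T_A>t)+\prob(T_B>t)\le(2\mu(n)+1)/t$. A polynomial-size
circuit therefore tells $Y_A$ from $Y_B$ with advantage at most $(2\mu(n)+1)/t$ plus
a negligible term. As $t$ is an arbitrary polynomial, $Y_A\approx Y_B$.
\end{proof}

In the rest of this section only the steps of $V^*$ are counted, including those
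that are later undone. Sending a message or halting takes a step. The verifier is
rewound by replaying a log backwards, which costs no more than a constant times the
steps undone, and it then continues with fresh coins. The prover reads a
polynomial-length prefix of each message and replaces a malformed message by a
fixed default. Once the prover has finished, any message that $V^*$ waits for is
empty. With these conventions, $i$ steps cost time $(1+i)\,\mathrm{poly}(n)$, as
required.

\begin{definition}
A \emph{one-bit protocol} for an \NP{} relation has polynomial-time parties and
three phases: an interactive commit phase, a uniform challenge $e\in\{0,1\}$ from
the verifier, and an answer from the prover. It has negligible completeness error,
and soundness error at most $1/2$ plus a negligible term. In addition, there is a
polynomial-time strategy $Q(x,g)$, which is not given the witness, with the
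following property. For each $g\in\{0,1\}$, interactive circuits of polynomial size
that receive the answer only when they send $e=g$ have negligible advantage in
telling $Q(x,g)$ from $P(x,w)$.
\end{definition}

\begin{fact}
\label{FCT:blum}
Blum's Hamiltonicity protocol~\cite{Blum} gives a one-bit protocol for an \NP{}
language $L$ from any commitment scheme, possibly depending on $x$, that is
computationally hiding for $x\in L$ and statistically binding for $x\notin L$. Such
a scheme exists in each of the following cases.
\begin{enumerate}
\item One-way functions exist~\cite{HILL,Naor}. The commit phase is then a random
string from the verifier followed by one message from the prover.
\item $L$ has a computational zero-knowledge proof~\cite{OV}.
\end{enumerate}
\end{fact}

\begin{lemma}
\label{LEM:seq}
The $n$-fold sequential repetition of a one-bit protocol is zero knowledge for EPT
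verifiers.
\end{lemma}

\begin{proof}
Let $V^*$ take at most $\mu(n)$ steps on average with the repeated prover. Define
$A$ as follows. At the start of each repetition, save the configuration of $V^*$.
In an \emph{attempt}, draw a uniform bit $g$ and run $V^*$ against a fresh copy of
$Q(x,g)$ until $V^*$ sends a challenge $e$ or halts. If it halts, put $e=0$. If
$e\ne g$, restore the saved configuration and make another attempt. If $e=g$, keep
the attempt, and deliver the answer unless $V^*$ has halted. After the last
repetition let $V^*$ finish. The output of $A$ is the output of $V^*$ along the kept
attempts. Let $B$ be the same procedure with $P(x,w)$ in place of $Q(x,g)$.

In $B$, given the saved configuration, the attempts are independent copies of the
corresponding piece of a real interaction. The bit $g$ has no effect on an attempt,
so each is kept with probability $1/2$ independently of its contents. By induction
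on the repetitions, the kept attempts form a real interaction. By Wald's identity,
each repetition costs on average twice what it costs in a real interaction. Hence
$Y_B$ is distributed as the real output of $V^*$, and $\mean[T_B]\le2\mu(n)$.

Fix a polynomial $t=t(n)$. Let $H_i$ use $Q$ in the first $i$ attempts of the whole
run, and $P$ in the others. Each attempt takes at least one step, so $H_0=B$ and
$[H_t]_t=[A]_t$. To compare $[H_{i-1}]_t$ with $[H_i]_t$, fix the bit $g$ of attempt
$i$ by averaging. A polynomial-size circuit that contains $x$, $w$ and the first
$t+1$ symbols of $z$ can carry out the first $t$ steps, apart from the prover's role
in attempt $i$. It needs the answer in that attempt only if $e=g$. So the property
of $Q$ bounds the advantage by a negligible function that does not depend on $i$.
Summing over $i\le t$ gives $[A]_t\approx[B]_t$, and Lemma~\ref{LEM:twin} applies.
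\end{proof}

Sequential repetition makes the soundness error negligible. With
Fact~\ref{FCT:blum}, this proves part 3 of Theorem~\ref{THM:zk}, and part 1 for \NP.
For part 2, use the protocol of Goldreich and Kahan.

\begin{fact}[\cite{GK,HM}]
\label{FCT:gk}
If collision-resistant hash functions exist, there is a two-message string
commitment scheme that is statistically hiding and computationally binding. With
this scheme and the protocol of Fact~\ref{FCT:blum}(1), the following is a proof
system with negligible error.
\begin{enumerate}
\item The prover sends the first message of the commitment scheme.
\item The verifier commits to a uniform $e\in\{0,1\}^n$, and sends its random
strings for $n$ parallel copies of the one-bit protocol.
\item The prover sends its $n$ commit-phase messages.
\item The verifier opens $e$.
\item If the opening is valid, the prover answers $e_i$ in copy $i$ for each $i$.
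Otherwise it stops.
\end{enumerate}
\end{fact}

\begin{lemma}
\label{LEM:gk}
The protocol of Fact~\ref{FCT:gk} is zero knowledge for EPT verifiers.
\end{lemma}

\begin{proof}
Let $V^*$ take at most $\mu(n)$ steps on average with $P$. The algorithm $A$ sends
message 1 honestly, runs $V^*$ until it sends message 2, and saves its
configuration. (If $V^*$ halts first, $A$ returns its output.) An \emph{attempt with
guess} $g\in\{0,1\}^n$ starts from the saved configuration, forms message 3 with
fresh copies of $Q(x,g_1),\ldots,Q(x,g_n)$, and runs $V^*$ until it sends message 4
or halts. The attempt \emph{succeeds} if it ends with a valid opening.

First $A$ makes an attempt with guess $0^n$. If this fails, $A$ keeps it, lets $V^*$
finish, and returns its output. If it succeeds and opens $e$, then $A$ makes further
attempts with guess $e$ until one succeeds. If that attempt also opens $e$, then $A$
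delivers the answers, lets $V^*$ finish, and returns its output. If it opens another
value, $A$ returns $\bot$.

Let $B'$ be $A$ with $P(x,w)$ in place of every copy of $Q$. Let $B$ be the same as
$B'$, except that it answers whichever value the last attempt opens, and never
returns $\bot$ on that account.

Consider $B$, and condition on the saved configuration and the first two messages.
Let $p$ be the success probability of an attempt and $c$ its mean cost. With
probability $1-p$ the kept attempt is a real one conditioned on failure. With
probability $p$ it is a real one conditioned on success. So $Y_B$ is distributed as
the real output. If $p>0$, Wald's identity shows that the attempts cost
$c+p\,(c/p)=2c$ on average, and if $p=0$ they cost $c$. The parts of the run before
and after the attempts are executed once. Hence $\mean[T_B]\le2\mu(n)$.

Fix a polynomial $t=t(n)$. With the same coins, $[B]_t$ and $[B']_t$ differ only if
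two different valid openings appear within $t$ steps. A polynomial-size circuit that
is given message 1 can carry out these steps. By binding, the event has negligible
probability.

To pass from $[B']_t$ to $[A]_t$, replace $P$ by $Q$ in one copy of one attempt at a
time, through the $n$ copies in each of the first $t$ attempts. For a given
replacement, fix by averaging all coins used before the attempt. This fixes the guess
$g$ and the verifier's random strings. The answer in copy $i$ is needed, if at all,
only for the challenge $g_i$. So the property of $Q$ bounds the advantage for each of
the $nt$ replacements by one negligible function. Thus $[A]_t\approx[B]_t$, and
Lemma~\ref{LEM:twin} applies.
\end{proof}

This proves part 2 of Theorem~\ref{THM:zk}. Even for strict verifiers, the loop in
$A$ need not be EPT, which is why~\cite{GK} adds an estimation step. The clock does
that job as well.

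\section{Lower bound on running time}
\label{SEC:lower}

Until some copy halts, a black-box clock cannot tell a slow algorithm from one that
runs forever. This is all that the lower bound uses.

\begin{proof}[Proof of Theorem~\ref{THM:lower}]
Let $W$ be the number of steps executed on an algorithm that never halts, and $Y$ the
clock's output in that case. Both are functions of the clock's coins, and it may be
assumed that $\mean[W]<\infty$.

For $b\in\{0,1\}$, let $A_b$ halt with output $b$ with probability $1/\mu$ at each
step. Its mean running time is $\mu$. Given the clock's coins, its run on $A_b$
agrees with its run on the nonhalting algorithm with probability $(1-1/\mu)^W$.
Therefore
\[
\delta\ge\mean\bigl[(1-1/\mu)^W\,\ind(Y\ne b)\bigr].
\]
Adding the two cases and using Jensen's inequality gives
$2\delta\ge(1-1/\mu)^{\mean[W]}$. The result follows from
$-\ln(1-1/\mu)\le1/(\mu-1)$.
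\end{proof}

\section{Extension to other proof systems}
\label{SEC:extension}

The arguments above do not really need an efficient prover. The first extension
completes part 1 of Theorem~\ref{THM:zk}.

\begin{fact}[\cite{GS,FGMSZ}]
Every language in \IP{} has a public-coin proof system with perfect completeness and
negligible soundness error.
\end{fact}

Compile such a system as in~\cite{IY,BGG}. In the first stage, the prover sends a
commitment~\cite{Naor} in place of each of its messages. In the second stage, it uses
the protocol of Lemma~\ref{LEM:seq} to prove the \NP{} statement $y$ that the
commitments open to an accepting conversation. Pad $y$ so that $|y|\ge n$. Statistical
binding makes this system sound. Perfect completeness makes $y$ true for
$x$ in the language, whatever the verifier sends.

\begin{lemma}
If one-way functions exist, the compiled system is zero knowledge for EPT verifiers.
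\end{lemma}

\begin{proof}
Let $A$ commit to strings of zeros in the first stage, and then run the algorithm $A$
of Lemma~\ref{LEM:seq} on $y$. This is well defined even if $y$ is false. Let $B$ run
the first stage with the honest prover, and then run the experiment $B$ of
Lemma~\ref{LEM:seq} with the resulting witness for $y$. As in that lemma, $Y_B$ is
distributed as the real output, and $\mean[T_B]$ is at most twice the real mean.

Fix a polynomial $t$, and let $C$ have the first stage of $B$ and the second stage of
$A$. Condition on the first stage, which may be assumed to end within $t$ steps. This
fixes $y$, its witness, and the configuration of $V^*$. The hybrids in
Lemma~\ref{LEM:seq} then give $[B]_t\approx[C]_t$.

Now change the commitments of $C$ into commitments to zeros, from the last to the
first. For each change, fix by averaging everything that precedes that commitment,
including the message to be committed. What follows it, up to step $t$, uses neither
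the honest prover nor the opening, and so is computed by a polynomial-size circuit.
Hiding gives $[C]_t\approx[A]_t$, and Lemma~\ref{LEM:twin} applies.
\end{proof}

The second extension concerns general protocols. A \emph{black-box simulator} $M$ is
given $x$ and an oracle for the verifier, with $z$ and the verifier's random tape $r$
fixed. A query is a sequence of prover messages of the prescribed lengths, and the
oracle returns the verifier's next message or its output. Count each oracle call as
one step of $M$. Assume there is a polynomial $q$ such that, for every strict
polynomial-time verifier,
\begin{enumerate}
\item[(a)] for uniform $r$, the output of $M$ is indistinguishable from the
verifier's real output, and
\item[(b)] for all large $n$, all instances and all $r$, $M$ takes at most $q(n)$
steps on average.
\end{enumerate}

Goldreich~\cite{Goldreich} calls a simulator \emph{normal} if its expected number of
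steps is polynomial for \emph{every} oracle, and his transfer theorems assume this
property. Katz and Lindell~\cite{KL} assume instead that the queries look real even to
distinguishers of superpolynomial power. Here is a polynomial version of their
condition.

\begin{definition}
Fix a verifier, an instance and $r$. Let $D_i$ be the $i$th query of $M$. Let $D_i'$ be
the initial segment of the prover's messages in an independent real interaction with
the same $r$, cut to have as many messages as $D_i$. Both are $\bot$ if there is no
$i$th query. Then $M$ has \emph{realistic queries} if $D_i\approx D_i'$ for every strict
polynomial-time verifier, uniformly over $r$ and over $i$ up to any polynomial in $n$.
\end{definition}

\begin{theorem}
\label{THM:blackbox}
Suppose a proof system has a black-box simulator $M$ satisfying (a) and (b). Then it has
a normal black-box simulator. If $M$ has realistic queries, the proof system is zero
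knowledge for EPT verifiers.
\end{theorem}

\begin{proof}
For the first claim, run $\clock(M,n,q(n)+n)$, giving all copies the same oracle. By
Theorem~\ref{THM:clock} this is EPT for every oracle. For a strict verifier and large
$n$, (b) shows that it interrupts with probability at most $2^{-n}$.

For the second claim, let $V^*$ take $T^*$ steps in a real interaction, where
$\mean[T^*]\le\mu(n)$. Let $A$ run $M$ and answer each query by running $V^*$ from the
start, drawing the bits of $r$ when they are first needed. Count the steps of both $M$
and $V^*$.

Fix a polynomial $t=t(n)$. Let $V_t$ be the strict verifier that follows $V^*$ for $t$
steps and then halts, and let $A_t$ be $A$ with $V_t$ in place of $V^*$. Then $A$ and $A_t$
agree for their first $t$ steps. Let $c(D)\le t$ be the number of steps of $V^*$ that
$V_t$ executes on query $D$, with $c(\bot)=0$. In the run of $A_t$, with $T_M$ the number
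of steps of $M$,
\[
\min\{T_A,t\}\le T_M+\sum_{i=1}^t c(D_i).
\]
For fixed $r$ and a fixed instance, $c$ is computed by a polynomial-size circuit. Also, an
initial segment of a real interaction costs at most $T^*$. So for a negligible $\nu$,
\[
\mean[c(D_i)\mid r]\le\mean[c(D_i')\mid r]+t\nu(n)
\le\prob(D_i\ne\bot\mid r)\,\mean[T^*\mid r]+t\nu(n).
\]
By (b), $\sum_i\prob(D_i\ne\bot\mid r)\le q(n)$. Summing over $i$ and averaging over $r$
gives, for large $n$,
\[
\mean[\min\{T_A,t\}]\le\mu_1(n),\qquad\text{where }\mu_1=q+q\mu+1.
\]
The polynomial $\mu_1$ does not depend on $t$, so Lemma~\ref{LEM:convert} applies to $A$.

It remains to identify $Y_A$. It differs from $Y_{A_t}$ with probability at most
$\mu_1(n)/t$. By (a), $Y_{A_t}$ is indistinguishable from the real output of $V_t$. That in
turn differs from the real output of $V^*$ with probability at most $\mu(n)/t$. Since $t$ is
an arbitrary polynomial, $Y_A$ is indistinguishable from the real output of $V^*$.
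\end{proof}

\section{Conclusions}

A bound on expected running time can be enforced by a clock, at a cost of a factor
$\Theta(\ln\delta^{-1})$ for error $\delta$. As a result, the classical zero-knowledge
proofs remain zero knowledge against every verifier that is EPT with the honest prover. The
simulators are EPT in the ordinary sense, and the assumptions are the same as for strict
verifiers. Apart from the ability to run and rewind the verifier, a simulator needs only a
polynomial bound on the verifier's real mean running time.

The results of~\cite{KL} also cover general secure computation, and that case is not
settled here. There the simulator consults a trusted party that holds private inputs, and
the test copies of the clock would need further calls that the ideal model does not allow.

\end{document}
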